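\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1}. #2.}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}{Theorem}

\title[The hourglass network on the infinite lattice]{Stationary Regimes of the Hourglass Network\\ on the Infinite Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hourglass network is a system of renewal processes, the neurons, in which every spike postpones the next spike of the neighboring neurons. Its load $\rho$ is the mean total delay caused by a spike, divided by the mean reset time. On finite tori of even side it is known to be ergodic for $\rho<1$ and transient for $\rho>1$. We solve the stability problem on $\Z^d$: a translation invariant stationary regime exists if and only if $\rho<1$, or $\rho=1$ and $d\ge3$. No moment condition is imposed on the regime. For $\rho<1$ the mean state of a neuron is given explicitly by the Green function of the lattice. For $\rho=1$ and $d\ge 3$ there are infinitely many ergodic regimes. For $\rho>1$, from any initial state, the inhibition in a fixed finite box grows at least like $\sqrt t$ in probability.

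When the resets are exponentially distributed, the criterion holds without the requirement of translation invariance, and the stationary regime is unique for $\rho<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the hourglass network, each neuron $i\in\Z^d$ carries a positive number $X_i(t)$, the time it would wait for its next spike if it were left alone. These numbers decrease at unit speed. When $X_i$ reaches $0$, neuron $i$ spikes: $X_i$ is reset to a random value $\xi$ and, for each of the $2d$ unit vectors $e$, a random quantity $\theta_e\ge0$ is added to $X_{i+e}$. If $N_i(t)$ is the number of spikes of $i$ up to time $t$, then
\begin{equation}\label{hour}
X_i(t)=X_i(0)-t+\sum_{n=1}^{N_i(t)}\xi_i(n{+}1)+\sum_{e}\sum_{n=1}^{N_{i-e}(t)}\theta_{i-e,e}(n),
\end{equation}
where the $\xi_i(n)$ are copies of $\xi$, the $\theta_i(n)=(\theta_{i,e}(n))_e$ are copies of $\theta=(\theta_e)$, and all of them are independent.

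\subsection*{The Parameters of the Network}
The following assumptions hold throughout.
\begin{enumerate}
\item The \emph{reset} $\xi$ has mean $1$ and a continuous hazard rate $q$, bounded by a constant $\bar q$. Thus $\P(\xi>a)=e^{-H(a)}$ with $H(a)=\int_0^aq$. The mean residual life
\[
m(a)=\E(\xi-a\mid\xi>a)
\]
is bounded. Every phase-type distribution with mean $1$ satisfies these conditions.
\item The \emph{inhibitions} $\theta_e$ have a finite fourth moment and a common positive mean. They may be constant, equal to each other, or dependent in any other way. The \emph{load} is
\[
\rho=2d\,\E(\theta_e).
\]
\end{enumerate}

The model was introduced by Cottrell~\cite{Cottrell} to describe how lateral inhibition divides a population of neurons into active and silent ones. Its stability theory has been developed mostly for finite networks.
\begin{itemize}
\item On a torus of even side, the network is ergodic if $\rho<1$ and transient if $\rho>1$. See Cottrell~\cite{Cottrell} and Cottrell and Turova~\cite{CT}.
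\item Fricker, Robert, Saada and Tibi~\cite{FRST} obtain the stability conditions of complete graphs and of finite lines. Karpelevich, Malyshev and Rybko~\cite{KMR} analyze finite networks with a symmetric matrix of mean interactions. Transience is explained by \emph{traps}, sets of neurons that the others keep silent forever.
\end{itemize}
For infinite networks, the results that we know of concern related models with sufficiently weak interactions. They use cluster expansions, Turova~\cite{Turova}, or perfect simulation, Goncalves~\cite{Goncalves}. See Appendix~\ref{AppRev}.

Neither half of the finite picture extends directly to $\Z^d$. Ergodicity of each torus gives no bound uniform in its size. The trap on a torus is an entire sublattice, whereas on $\Z^d$ a finite silent region can be eroded from its boundary. To our knowledge, the set of loads for which the infinite network has a stationary regime has not been determined in any dimension.

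Our main result, Corollary~\ref{Main}, states that a translation invariant stationary regime exists if and only if
\begin{equation}\label{Crit}
\rho<1,\qquad\text{or}\qquad \rho=1\ \text{ and }\ d\ge3 .
\end{equation}
Existence is Theorem~\ref{ThExist}. It rests on an energy inequality, Proposition~\ref{Energy}, which expresses that a neuron makes no progress toward its next spike while it is inhibited. Quadratic balance relations of this kind have been used for infinite queueing networks by Sankararaman, Baccelli and Foss~\cite{SBF}. Here they also give the stationary mean in closed form, Proposition~\ref{Mean}.

The case $\rho>1$ is Theorem~\ref{ThSuper}. We compare networks driven by the same exponential variables, indexed by the rank of the spikes. Robert and Vignoud~\cite{RV} use this type of monotone coupling for Hawkes processes. We combine it with a perturbation of these variables which is small in total variation, as in Chatterjee's method~\cite{Chatterjee} for lower bounds on fluctuations.

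The most delicate case is $\rho=1$ and $d\le2$, Theorem~\ref{ThCrit}. We show that the network cannot absorb the imbalance of the noise between the two sublattices. This is in the spirit of the fluctuation arguments of Aizenman and Wehr~\cite{AW}. There are two difficulties. The regime to be excluded may have an infinite mean, and in dimension $2$ our estimates at a single scale give no contradiction. They are handled by a truncation depending on the future activity of the neurons and by an average over many scales.

For exponential resets, Theorem~\ref{ThExp} removes the assumption of translation invariance at $\rho=1$ and proves uniqueness for $\rho<1$. We do not obtain these two complements for general resets.

Section~\ref{SecDef} constructs the infinite network and Section~\ref{SecEnergy} proves the energy inequality. Sections~\ref{SecExist}, \ref{SecSuper} and~\ref{SecCrit} establish the three parts of the criterion. Section~\ref{SecExp} deals with exponential resets. The standard results used in the proofs are listed in Appendix~\ref{AppGen}.

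\section{Definitions and Notations}\label{SecDef}

\subsection{The lattice}
For $i\in\Z^d$, $|i|$ is the $\ell^1$ norm and $\sigma_i=(-1)^{|i|}$. A site is \emph{even} if $\sigma_i=1$ and \emph{odd} otherwise. We set
\[
(Pf)_i=\frac1{2d}\sum_ef_{i+e},\qquad A=I+\rho P,\qquad r=\frac1{1+\rho},
\]
and $\widehat P(\zeta)=(\cos\zeta_1+\cdots+\cos\zeta_d)/d$. We write $\langle f,g\rangle=\sum_if_ig_i$ and $\|f\|^2=\langle f,f\rangle$, and $\mathbf 1_0$ is the indicator function of the origin. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

Since $m(a)=e^{H(a)}\int_a^\infty e^{-H}$, we have
\begin{equation}\label{mrel}
m(0)=1,\qquad m'=qm-1,\qquad m\ge1/\bar q .
\end{equation}
The logarithmic derivative of $me^{-H}$ is $-1/m$. As $m$ is bounded, $e^{-H}$ decreases exponentially fast.

\subsection{State space and probability space}
We split $X_i$ into two parts: the inhibition $Y_i$ which has been received and not yet eliminated, and what remains of the last reset. The inhibition is eliminated first, and $a_i$ denotes the part of the last reset already consumed. This convention does not change the spike times, and it gives them a bounded stochastic intensity.

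The state is $(Y_i,a_i)_{i\in\Z^d}$, an element of $(\R_+^2)^{\Z^d}$ with the product topology. Let $\mathcal P_i$, $i\in\Z^d$, be independent Poisson processes on $\R_+\times[0,\bar q]\times\R_+^{2d}$ with intensity $\diff t\otimes\diff z\otimes\P(\theta\in\cdot)$, independent of the initial state. Martingales refer to the filtration generated by these processes and the initial state.

\begin{definition}\label{Def}
The hourglass network on $\Z^d$ evolves as follows.
\begin{itemize}
\item While $Y_i>0$, $Y_i$ decreases at unit speed and $a_i$ is constant. While $Y_i=0$, $a_i$ increases at unit speed.
\item A point $(t,z,\theta)$ of $\mathcal P_i$ is a spike of $i$ if
\[
z<\lambda_i(t):=q(a_i(t-))\ind{Y_i(t-)=0}.
\]
In this case $a_i$ is set to $0$, and $\theta_e$ is added to $Y_{i+e}$ for every $e$.
\end{itemize}
The network in a finite box $\Lambda$ is obtained by deleting $\mathcal P_i$ for $i\notin\Lambda$.
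\end{definition}

\begin{proposition}\label{Constr}
For each initial state these rules define a unique process. Almost surely, on any bounded space-time window, it coincides with the network in $\Lambda$ when $\Lambda$ is large enough. It is a Markov process whose semigroup preserves bounded continuous functions.
\end{proposition}
\begin{proof}
Consider the chains of Poisson points with decreasing times in $[0,t]$ which start within distance $1$ of $i$ and move by at most $1$ at each step. The mean number of chains of length $n$ is at most $((2d{+}1)\bar qt)^n/n!$. Hence these chains contain finitely many points. Examining them in chronological order determines the path of $i$ on $[0,t]$. This gives the first two assertions and the Markov property.

Fix the initial state. Almost surely, no point of $\mathcal P_j$ occurs at an instant when $Y_j$ reaches $0$, and none satisfies $z=q(a_j(t-))$. By induction, the finitely many decisions above are unchanged by a small change of the initial state. The state at time $t$ is therefore almost surely continuous at the given initial state.
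\end{proof}

A \emph{stationary regime} is an invariant probability distribution of this Markov process. It is \emph{ergodic} if it is extremal among the stationary regimes. A distribution is \emph{homogeneous} if it is invariant under the translations of $\Z^d$. We write
\[
\omega_i(t)=\ind{Y_i(t)=0},\qquad U_i(t)=\int_0^t\omega_i(s)\diff s,\qquad V_i(t)=U_i(t)-rt .
\]

\subsection{A construction indexed by the spikes}\label{SecSpike}
Let $\Lambda$ be a finite box and $(y_i,a_i)$ the initial state. Take independent variables as follows: $\xi_i(1)$ has hazard rate $q(a_i+\cdot)$, the $\theta_i(n)$ are copies of $\theta$, and
\[
\xi_i(n)=H^{-1}(E_i(n)),\qquad n\ge2,
\]
where the $E_i(n)$ are exponential with parameter $1$ and $H^{-1}$ is the generalized inverse of $H$. Put $\tau_i(n)=\sum_{k\le n}\xi_i(k)$ and, for neighbors $j\sim i$, $\Theta_{ji}(n)=\sum_{k\le n}\theta_{j,i-j}(k)$. The equations
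\begin{equation}\label{Skor}
\begin{aligned}
N_i(t)&=\max\{n\ge0:\tau_i(n)\le U_i(t)\},\qquad I_i(t)=\sum_{j\in\Lambda,\,j\sim i}\Theta_{ji}(N_j(t)),\\
U_i(t)&=\sup_{s\le t}\,(s-y_i-I_i(s))^+,\qquad Y_i(t)=y_i-t+U_i(t)+I_i(t),
\end{aligned}
\end{equation}
for $i\in\Lambda$, have a unique solution, built from one spike to the next. Its marked spikes have the same stochastic intensity as those of the network in $\Lambda$, so the two constructions have the same distribution. The variables $X_i=Y_i+\tau_i(N_i{+}1)-U_i$ satisfy Relation~\eqref{hour}. Definition~\ref{Def} is thus the infinite volume limit of Cottrell's model. Given the state, the mean of $X_i$ is
\[
\overline X_i=Y_i+m(a_i).
\]

\section{An Energy Inequality}\label{SecEnergy}

\subsection{A martingale decomposition}
Define $Z_i=Y_i-\rho\,(P\,m(a))_i$. The difference $Y_i-Z_i$ is bounded by a constant.

\begin{lemma}\label{Mart}
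For any initial distribution,
\begin{equation}\label{Dec}
Z(t)=Z(0)+AV(t)+M(t),
\end{equation}
where the $M_i$ are martingales starting from $0$. Let $f$ have finite support, let $t\ge1$, let $\psi:[0,2t]\to[0,1]$ be a Borel function, and put $\Xi=\sum_if_i\int\psi\diff M_i$. Then
\begin{gather}
\E(\Xi^2)\le Ct\|f\|^2,\qquad \E(\Xi^4)\le Ct^2\|f\|^4,\label{Up}\\
\E(\Xi^2)\ge\frac{\rho^2}{\bar q^2}\sum_j(Pf)_j^2\int\psi(s)^2\,\E(\lambda_j(s))\diff s,\label{Low}
\end{gather}
with $C$ independent of the initial distribution.
\end{lemma}
\begin{proof}
By~\eqref{mrel}, between jumps the derivative of $Z_i$ is
\[
-1+\omega_i-\frac{\rho}{2d}\sum_{j\sim i}\big(\lambda_jm(a_j)-\omega_j\big).
\]
At a spike of $j=i-e$, the jump of $Z_i$ is $\theta_e-\frac\rho{2d}(1-m(a_j))$, where $a_j$ is taken just before the spike. Its average over $\theta$ is $\frac\rho{2d}m(a_j)$. The drift of $Z_i$ is therefore $(A\omega)_i-1$, which gives~\eqref{Dec}.

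The martingale $\langle f,M(\cdot)\rangle$ is the compensated sum of the jumps
\[
\sum_ef_{j+e}\Big(\theta_e-\frac\rho{2d}(1-m(a_j))\Big),\qquad j\in\Z^d,
\]
which occur at rates $\lambda_j\le\bar q$. For $k=2,4$, the $k$th moment of such a jump is at most $C\sum_e|f_{j+e}|^k$. This gives~\eqref{Up}, using (A3) for the fourth moment. The second moment of the jump is at least the square of its mean, $\rho^2(Pf)_j^2m(a_j)^2$, and~\eqref{Low} follows from~\eqref{mrel}.
\end{proof}

\begin{lemma}[Firing rates]\label{Rates}
In any stationary regime, $U_i(t)/t$ and $t^{-1}\int_0^t\lambda_i$ converge in $L^2$ to the same limit $u_i$. Almost surely $u_i>0$ and $Au=1$. If $\rho<1$, then $u_i=r$. If $\rho=1$, then
\[
u_i=\frac12+\sigma_iv,
\]
for a random variable $v$ with $|v|<1/2$.
\end{lemma}
\begin{proof}
The ergodic theorem gives the limit of $U_i(t)/t$. The bounded process $m(a_i(t))$ has drift $\lambda_i-\omega_i$ and a martingale part of variance $O(t)$, so the two limits agree. Dividing~\eqref{Dec} by $t$ gives $Au=1$, since $Z_i(t)/t\to0$ in probability.

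For the positivity we may assume that the regime is ergodic, by (A2). If $Y_i(0)\le K$ and the neighbors of $i$ have no Poisson point in $[0,K]$, then $Y_i(K)=0$. Hence $u_i=\P(Y_i=0)>0$.

For $\rho<1$, $A$ is injective on bounded functions. For $\rho=1$, the function $\sigma_i(u_i-1/2)$ is bounded and harmonic, hence constant.
\end{proof}

In particular $\E(\lambda_i)=r$ in a homogeneous stationary regime.

\subsection{The inequality}
For square integrable random fields $F$, $F'$ on $\Z^d$ whose joint distribution is homogeneous, we write $(F,F')=\E(F_0F_0')$. For this scalar product $P$ is self-adjoint with norm at most $1$, so $A$ is non-negative when $\rho\le1$. For $\rho\le 1$ and $\kappa\ge0$, let
\[
g(\kappa)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\diff\zeta}{\kappa+1+\rho\widehat P(\zeta)} .
\]
The function $1+\widehat P$ vanishes only at $(\pi,\ldots,\pi)$ modulo $2\pi$, and it does so quadratically. Consequently $g(0)$ is finite exactly under Condition~\eqref{Crit}. For $\rho=1$ and $0<\kappa\le1$,
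\begin{equation}\label{gbound}
g(\kappa)\le C\kappa^{-1/2}\ \text{ if }d=1,\qquad g(\kappa)\le C\log(2/\kappa)\ \text{ if }d=2 .
\end{equation}

\begin{proposition}\label{Energy}
Let $\rho\le1$. There is a constant $C$ such that, for every homogeneous initial distribution, every $t\ge1$ and every $0\le\kappa\le1$,
\begin{multline}\label{EnIneq}
\E\big(Y_0(0)U_0(t)\big)+r\int_0^t\E\big(Y_0(s)-Y_0(0)\big)\diff s+\frac14\big(V(t),AV(t)\big)\\
\le Ct\,\big(g(\kappa)+\kappa t\big).
\end{multline}
\end{proposition}

No moment of $Y_0(0)$ is needed. Indeed $U_0(t)=0$ when $Y_0(0)\ge t$, and the increments of $Y_0$ are square integrable.

\begin{proof}
We integrate $Y_0(s)-Y_0(0)$ with respect to $\diff V_0=\diff U_0-r\diff s$. Since $Y_0\diff U_0=0$,
\[
\int_0^t(Y_0(s)-Y_0(0))\diff V_0(s)=-Y_0(0)U_0(t)-r\int_0^t(Y_0(s)-Y_0(0))\diff s .
\]
The process $V_0$ is $1$-Lipschitz and $Y_0-Z_0$ is bounded. By~\eqref{Dec}, the same integral is therefore
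\[
\int_0^t(AV)_0\diff V_0+\int_0^tM_0\diff V_0+O(t).
\]
As $A$ is self-adjoint, the first term has mean $\frac12(V,AV)$, where the fields are now taken at time $t$. As $V_0$ is adapted and $M_0$ is a martingale, the second has mean $(M,V)$. It follows that the sum of the first two terms of~\eqref{EnIneq} is at most
\[
-\tfrac12(V,AV)-(M,V)+Ct .
\]

For $\kappa>0$, the operator $A_\kappa=A/2+\kappa I$ is positive and its inverse has a summable kernel. Hence
\[
-(M,V)\le\tfrac12(V,A_\kappa V)+\tfrac12(M,A_\kappa^{-1}M).
\]
The first term on the right is at most $\frac14(V,AV)+\kappa t^2/2$. The covariance of the field $M(t)$ has finite range and, by~\eqref{Up}, its Fourier transform is at most $Ct$. The second term is thus at most $Ctg(\kappa)$. Since $g(\kappa)\ge1/3$, this proves~\eqref{EnIneq} for $\kappa>0$. The case $\kappa=0$ follows by letting $\kappa$ decrease to $0$.
\end{proof}

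\section{Existence of Stationary Regimes}\label{SecExist}

\begin{theorem}\label{ThExist}
Under Condition~\eqref{Crit}, there is a homogeneous stationary regime with $\E(Y_0)<\infty$.

If $\rho=1$ and $d\ge3$, then for every $p\in(0,1)$ there is a stationary regime in which the mean firing rate is $p$ at the even sites and $1-p$ at the odd sites. In this case there are infinitely many ergodic stationary regimes.
\end{theorem}

\begin{proof}
For $h\ge0$, start the network with $a_i=0$ everywhere, $Y_i=0$ at the even sites and $Y_i=h$ at the odd sites. The case $h=0$ is the empty state. The distribution of the process is invariant under even translations, and its average with an odd translate is homogeneous. If $o$ is an odd site, Proposition~\ref{Energy} with $\kappa=0$ gives
\begin{equation}\label{eqh}
h\,\E(U_o(t))+r\int_0^t\E\big(Y_0(s)+Y_o(s)-h\big)\diff s\le Ct,\qquad t\ge1,
\end{equation}
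with $C$ independent of $h$. Let $Q_t$ be the average over $s\in[0,t]$ of the distribution of the state at time $s$.

\step{1}{Tightness}
By~\eqref{eqh}, the mean of $Y_i$ under $Q_t$ is at most $h+C$. It remains to control $a_i$.

For $K>0$, the bounded function $m_K(a)=e^{H(a)}\int_{a\vee K}^\infty e^{-H}$ satisfies $m_K'=qm_K-\ind{a>K}$. The drift of $m_K(a_i)$ is therefore $m_K(0)\lambda_i-\ind{a_i>K}\omega_i$, and
\[
\E\int_0^t\ind{a_i(s)>K}\diff U_i(s)\le(1+\bar qt)\,m_K(0).
\]
Suppose that $Y_i(s)\le L$ and $a_i(s)>K$. With a probability $c_L>0$, neither $i$ nor its neighbors have a Poisson point in $(s,s{+}L{+}1]$. In that case the integral of $\ind{a_i>K}\diff U_i$ over this interval is at least $1$. Integrating in $s$, we obtain
\[
c_L\,Q_t(Y_i\le L,\,a_i>K)\le\frac{L+1}{t}\,\big(1+\bar q(t+L+1)\big)\,m_K(0).
\]
Since $m_K(0)\to0$ as $K\to\infty$, the family $(Q_t,t\ge1)$ is tight.

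Let $\mu_h$ be a limit point as $t\to\infty$. By Proposition~\ref{Constr} and (A1), it is a stationary regime. The regime $\mu_0$ is homogeneous and $Y_0$ is integrable under it.

\step{2}{Unequal rates}
Let $\rho=1$ and $d\ge3$. The variables $(AV(t))_0$ and $(AV(t))_o$ both have mean $\E(U_0(t)+U_o(t))-t$. By~\eqref{Dec}, $\E(Y_0(t))$ and $\E(Y_o(t))-h$ differ from this quantity by at most a constant independent of $h$. Since $Y_0\ge0$, we get
\[
\E(Y_0(t)+Y_o(t)-h)\ge-C,\qquad \E(U_0(t)+U_o(t))\ge t-C .
\]
The first bound and~\eqref{eqh} give $\E(U_o(t))\le Ct/h$. The second then gives $Q_t(Y_0=0)\ge1-C/h-C/t$. The set $\{Y_0=0\}$ is closed, so
\[
p_h:=\mu_h(Y_0=0)\ge1-C/h .
\]
By Lemma~\ref{Rates}, the mean rates under $\mu_h$ are $p_h$ and $1-p_h$, and an odd translation exchanges them. Convex combinations give every $p\in(0,1)$.

Every ergodic regime has $p<1$. If there were finitely many of them, $p$ would be bounded away from $1$ over all stationary regimes, by (A2). This completes the proof.
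\end{proof}

Let $G(x)=\sum_{n\ge0}\rho^nP^n(0,x)$.

\begin{proposition}[Stationary mean]\label{Mean}
If $\rho<1$, then in every homogeneous stationary regime
\[
\E\big(\overline X_0\big)=\frac12\Big(1+\Var(\xi)\,G(0)+\sum_{e,e'}\Cov(\theta_e,\theta_{e'})\,G(e-e')\Big).
\]
\end{proposition}

For instance, for $d=1$, exponential resets and constant inhibitions, the mean is $\frac12\big(1+(1-\rho^2)^{-1/2}\big)$.

\begin{proof}
By (A5), the integral in~\eqref{EnIneq} vanishes. Dividing by $t$ and using Fatou's lemma, we get $\E(Y_0)<\infty$.

Put $F(t)=\overline X(t)-\overline X(0)$. By~\eqref{mrel}, the drift of $\overline X$ is $A\lambda-1=A(\lambda-r)$. Its jump at a spike of the origin is
\[
\Gamma=\widetilde\theta+A\mathbf 1_0-m(a_0)\mathbf 1_0,
\]
where $\widetilde\theta$ equals $\theta_e-\E(\theta_e)$ at the site $e$ and $0$ elsewhere. The kernel of $A^{-1}$ coincides with $G$ at the even sites. If $S$ denotes the sum over $e,e'$ in the statement, the average of $\langle\Gamma,A^{-1}\Gamma\rangle$ over $\theta$ is therefore $S+1-2m(a_0)+m(a_0)^2G(0)$. Integration by parts and homogeneity give
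\[
\big(F(t),A^{-1}F(t)\big)=2\int_0^t\E\big(F_0(s)(\lambda_0(s)-r)\big)\diff s+t\,\E\big(\lambda_0\langle\Gamma,A^{-1}\Gamma\rangle\big).
\]
Since $\overline X_0\lambda_0=m(a_0)\lambda_0$ at almost every time and $\E(F_0(s))=0$, this becomes
\begin{equation}\label{eqMean}
\big(F(t),A^{-1}F(t)\big)=t\,\E\Big(\lambda_0\big(S+1+m(a_0)^2G(0)\big)\Big)-2\,\E\Big(\overline X_0(0)\int_0^t\lambda_0\Big).
\end{equation}

The function $\Sigma(a)=\Var(\xi\mid\xi>a)$ is bounded and satisfies $\Sigma'=q(\Sigma-m^2)$. The drift of $\Sigma(a_0)$ is thus $\lambda_0(\Var(\xi)-m(a_0)^2)$, and stationarity gives $\E(\lambda_0m(a_0)^2)=r\Var(\xi)$. By Lemma~\ref{Rates} and dominated convergence, the last expectation in~\eqref{eqMean} is $rt\,\E(\overline X_0)+o(t)$.

It remains to check that $\E(F_0(t)^2)=o(t)$. Let $\widehat I(t)$ be the inhibition that the origin would receive if all Poisson points were spikes. It has mean $\rho\bar qt$ and a fourth central moment $O(t^2)$, so $(\widehat I(t)-\bar qt)^+$ is bounded in $L^2$. As $\bar q\ge1$,
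\[
|Y_0(t)-Y_0(0)|\le Y_0(0)\wedge\bar qt+Y_0(t)\wedge\bar qt+(\widehat I(t)-\bar qt)^+ .
\]
Finally $\E((Y_0\wedge\bar qt)^2)=o(t)$, because $Y_0$ is integrable. Dividing~\eqref{eqMean} by $t$ gives the formula.
\end{proof}

\section{The Supercritical Network}\label{SecSuper}

\subsection{A comparison between the two sublattices}

\begin{proposition}[Coupling]\label{Mono}
Consider two solutions of~\eqref{Skor} with the same $y$ and the same $\Theta$, built from sequences $\tau$ and $\tau'$. If $\sigma_i(\tau_i'(n)-\tau_i(n))\le0$ for all $i$ and $n$, then
\[
\sigma_i\big(N_i'(t)-N_i(t)\big)\ge0,\qquad i\in\Lambda,\ t\ge0 .
\]
\end{proposition}
\begin{proof}
At a given time, the inequality $\sigma_i(U_i'-U_i)\ge0$ implies $\sigma_i(N_i'-N_i)\ge0$. Let $t^*$ be the supremum of the times up to which the first inequality holds for all $i$, and suppose that $t^*$ is finite. By continuity it also holds at $t^*$.

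The finitely many counting processes are right continuous, so they are constant on some interval $[t^*,t^*+\delta]$. The second inequality thus holds on $[0,t^*+\delta]$. Neighbors have opposite parities, hence $\sigma_i(I_i'-I_i)\le0$ on this interval. The formula for $U_i$ gives $\sigma_i(U_i'-U_i)\ge0$ on $[0,t^*+\delta]$, a contradiction.
\end{proof}

\subsection{Growth of the inhibition}

\begin{theorem}\label{ThSuper}
If $\rho>1$, there are a finite box $B$ and a constant $C$ such that, for every initial state and every $\eps\in(0,1)$,
\begin{equation}\label{eqSuper}
\limsup_{t\to\infty}\ \P\Big(\max_{i\in B}Y_i(t)\le\eps\sqrt t\Big)\le C\sqrt\eps .
\end{equation}
In particular there is no stationary regime, homogeneous or not.
\end{theorem}

\begin{proof}
Take $B=\{-L,\ldots,L\}^d$, with $L\ge1$ so large that $\beta=\cos(\pi/(2L{+}2))$ satisfies $\rho\beta>1$. Let $\phi_i$ be proportional to $\prod_{l\le d}\cos(\pi i_l/(2L{+}2))$ on $B$, with sum $1$, and let $\phi_i=0$ outside $B$. Then $\phi>0$ on $B$ and
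\[
P\phi\ge\beta\phi\quad\text{on all of }\Z^d .
\]
Fix $\eta>0$ such that $(1-\eta)\rho\beta\ge1+\eta$.

We use the construction of Section~\ref{SecSpike}, in a box $\Lambda$ containing the set $\overline B$ of sites within distance $1$ of $B$. For $b\ge0$ define
\[
\xi_i^b(n)=H^{-1}\Big(E_i(n)\,e^{-\sigma_ib/\sqrt t}\Big),\qquad i\in B,\ 2\le n\le2t,
\]
and leave all the other variables unchanged. The corresponding objects carry a superscript $b$. In what follows $b<b'$ are fixed and $t\to\infty$. The symbols $o(\cdot)$ are meant in probability. They are uniform in $\Lambda$, because they are bounded by functions of the variables attached to $\overline B$.

\step{1}{Random walk estimates}
For large $t$ the modified resets are bounded by $H^{-1}(2E_i(n))$, which has an exponential tail. They converge almost surely to $\xi_i(n)$, hence also in $L^2$. Their mean is
\[
\int_0^\infty\exp\big(-e^{\sigma_ib/\sqrt t}H(a)\big)\diff a=1-\frac{c_1\sigma_ib+o(1)}{\sqrt t},\qquad c_1=\int_0^\infty He^{-H}\in(0,\infty).
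\]
Kolmogorov's maximal inequality then gives, for $i\in B$ and uniformly in $n\le2t$,
\begin{equation}\label{rw1}
\sigma_i\big(\tau_i^b(n)-\tau_i^{b'}(n)\big)=c_1(b'-b)\frac n{\sqrt t}+o(\sqrt t).
\end{equation}

Let $S(n)$ be one of the sequences $\tau_i^b(n)-n$ or $\Theta_{ji}(n)-\rho n/(2d)$, with $i\in B$ and $j\sim i$. By Donsker's theorem and~\eqref{rw1}, the process $S(\lfloor t\,\cdot\rfloor)/\sqrt t$ converges in distribution on $[0,2]$ to a continuous process. For any $\eta'>0$ it follows that
\begin{equation}\label{rw2}
\max_{n,n'\le2t}\big(|S(n')-S(n)|-\eta'|n'-n|\big)=o(\sqrt t).
\end{equation}
To see this, use the modulus of continuity when $|n'-n|\le\delta t$, and the bound $O(\sqrt t)$ on $\max|S|$ otherwise. Then let $\delta$ go to $0$.

With probability tending to $1$, $\tau_i^b(\lfloor2t\rfloor)>t$ for all $i\in\overline B$, so that $N_i^b(t)<\lfloor2t\rfloor$. The largest of the first $\lfloor 2t\rfloor$ resets is $o(\sqrt t)$. Hence, for $i\in B$,
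\begin{equation}\label{rw3}
Y_i^b(t)=y_i-t+\tau_i^b(N_i^b(t))+\sum_{j\sim i}\Theta_{ji}(N_j^b(t))+o(\sqrt t).
\end{equation}

\step{2}{The effect of the perturbation}
Write $n_i=N_i^b(t)$, $n_i'=N_i^{b'}(t)$ and $D_i=\sigma_i(n_i'-n_i)$. By Proposition~\ref{Mono}, $D_i\ge0$. For $i\in B$, Relation~\eqref{rw3} gives
\begin{multline*}
\sigma_i\big(Y_i^b(t)-Y_i^{b'}(t)\big)=\sigma_i\big(\tau_i^b(n_i')-\tau_i^{b'}(n_i')\big)-\sigma_i\big(\tau_i^b(n_i')-\tau_i^b(n_i)\big)\\
+\sum_{j\sim i}\sigma_j\big(\Theta_{ji}(n_j')-\Theta_{ji}(n_j)\big)+o(\sqrt t).
\end{multline*}
By~\eqref{rw1} and~\eqref{rw2}, this is at least
\[
c_1(b'-b)\frac{n_i'}{\sqrt t}-(1+\eta)D_i+(1-\eta)\rho(PD)_i-o(\sqrt t).
\]
Multiply by $\phi_i$ and sum over $i$. The total contribution of the terms in $D$ is non-negative, since $\langle\phi,PD\rangle=\langle P\phi,D\rangle\ge\beta\langle\phi,D\rangle$.

Moreover, $Y_0^{b'}(t)\ge0$ and~\eqref{rw3} imply $n_0'+\rho(Pn')_0\ge t-o(t)$. Thus $\langle\phi,n'\rangle\ge ct-o(t)$. Setting $\Phi(b)=t^{-1/2}\sum_i\phi_i\sigma_iY_i^b(t)$, we have shown that
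\begin{equation}\label{sep}
\Phi(b)-\Phi(b')\ge c_2(b'-b)-o(1),
\end{equation}
where $c_2>0$ does not depend on $b$, $b'$ or the initial state.

\step{3}{Conclusion}
For $|x|\le1$, the relative entropy of an exponential variable of parameter $e^x$ with respect to one of parameter $1$ is $x+e^{-x}-1\le x^2$. At most $2t|B|$ variables have been modified. By Pinsker's inequality, for large $t$ the total variation distance between the distributions of $\Phi(b)$ and $\Phi(0)$ is at most $b\sqrt{|B|}$.

Let $K=\lceil\eps^{-1/2}\rceil$ and $b_k=3k\eps/c_2$ for $0\le k<K$. By~\eqref{sep}, the pairwise intersections of the events $\{|\Phi(b_k)|\le\eps\}$ have probabilities tending to $0$. The sum of the probabilities of these events is thus at most $1+o(1)$, and
\[
\P(|\Phi(0)|\le\eps)\le\frac1K+CK\eps+o(1)\le C\sqrt\eps+o(1).
\]
The event in~\eqref{eqSuper} implies $|\Phi(0)|\le\eps$. The bound is uniform in $\Lambda$, so Proposition~\ref{Constr} gives~\eqref{eqSuper}.

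In a stationary regime, integrating~\eqref{eqSuper} over the initial state would give $\P(\max_BY_i\le x)=0$ for every $x$, which is impossible.
\end{proof}

\section{The Critical Network in Dimensions One and Two}\label{SecCrit}

In this section $\rho=1$ and $d\le2$. We assume that the network is in a homogeneous stationary regime, and we derive a contradiction. The constants may depend on this regime.

With the notation of Lemma~\ref{Rates}, let
\[
W_i(t)=\frac{U_i(t)}t-u_i,\qquad \eps(t)^2=\E\big(W_0(t)^2\big).
\]
Then $\eps(t)\to0$ as $t\to\infty$. Since $Au=1$, we have
\begin{equation}\label{AVW}
AV(t)=t\,AW(t).
\end{equation}

\subsection{Two estimates}

\begin{lemma}[Size of the noise]\label{Noise}
There is $c_0>0$ with the following property. If $f$, $t$, $\psi$ and $\Xi$ are as in Lemma~\ref{Mart}, with $\|Pf\|\ge\|f\|/2$ and $\int\psi=t$, then
\[
\P\big(|\Xi|\ge c_0\sqrt t\,\|f\|\big)\ge c_0 .
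\]
\end{lemma}
\begin{proof}
We have $\E(\lambda_j)=1/2$, and $\int\psi^2\ge t/2$ by the Cauchy--Schwarz inequality. Relation~\eqref{Low} gives $\E(\Xi^2)\ge ct\|f\|^2$. We conclude with~\eqref{Up} and (A4).
\end{proof}

Fix $\eta=c_0/100$, and then $\gamma>0$ such that $\P(|v|>1/2-4\gamma)\le\eta$. For large $T$ let
\[
\ell=T^{1/3}\ \text{ if }d=1,\qquad \ell=\log T\ \text{ if }d=2,
\]
and define
\[
\widetilde Y_i(s)=Y_i(s)\,\ind{U_i(s+T)-U_i(s)\ge\gamma T}.
\]
This field is stationary in space and in time. It is not adapted, but no martingale property will be needed for it.

\begin{lemma}[Truncation]\label{Trunc}
For all large $T$, $\E(\widetilde Y_0(0))\le C\ell$. Moreover, for every $R\ge1$, the event
\[
\mathcal G=\big\{\widetilde Y_i(s)=Y_i(s)\text{ for all }|i|\le R\text{ and }0\le s\le\gamma T\big\}
\]
satisfies $\P(\mathcal G^c)\le2\eta+CR^{d+1}\ell/T$.
\end{lemma}
\begin{proof}
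Apply Proposition~\ref{Energy} at time $T$, with $\kappa=T^{-2/3}$ if $d=1$ and $\kappa=1/T$ if $d=2$. The integral in~\eqref{EnIneq} vanishes by (A5), and $(V,AV)=\frac1{4d}\sum_e\E((V_0+V_e)^2)$. With~\eqref{gbound} we get
\begin{equation}\label{EnCrit}
\E\big(Y_0(0)U_0(T)\big)+\sum_e\E\big((V_0(T)+V_e(T))^2\big)\le CT\ell .
\end{equation}
The first assertion follows, since $\gamma T\,\widetilde Y_0(0)\le Y_0(0)U_0(T)$.

Next, the Cauchy--Schwarz inequality along a shortest path gives
\[
\max_{|i|\le R}\big(\sigma_iV_i(T)-V_0(T)\big)^2\le R\sum_{|j|\le R}\sum_e\big(V_j(T)+V_{j+e}(T)\big)^2 .
\]
By~\eqref{EnCrit}, the left-hand side exceeds $\gamma^2T^2$ with probability at most $CR^{d+1}\ell/T$. Since $V_0(T)/T\to v$, we also have $\P(|V_0(T)|>(1/2-3\gamma)T)\le2\eta$ for large $T$.

Outside these two events, $U_i(T)=T/2+V_i(T)\ge2\gamma T$ for all $|i|\le R$. For $s\le\gamma T$ this implies $U_i(s+T)-U_i(s)\ge U_i(T)-s\ge\gamma T$, so $\mathcal G$ holds.
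\end{proof}

\subsection{Non-existence theorem}

\begin{theorem}\label{ThCrit}
If $\rho=1$ and $d\le2$, there is no homogeneous stationary regime.
\end{theorem}

\begin{proof}[Proof for $d=1$]
Fix a non-zero $C^2$ function $\phi$ with support in $(-1,1)$. For $\delta\in(0,1)$, put
\[
t=\gamma T,\qquad R=\delta\ell,\qquad f_i=\sigma_i\,\phi(i/R)/R .
\]
Up to signs, $Af$ is a second difference of $\phi(\cdot/R)/R$. For large $T$ we therefore have
\[
\sum_i|f_i|\le C,\qquad\sum_i|(Af)_i|\le\frac C{R^2},\qquad\|f\|^2\ge\frac cR,\qquad\|Pf\|\ge\frac{\|f\|}2,
\]
with constants independent of $\delta$. Relations~\eqref{Dec} and~\eqref{AVW} give
\[
\langle f,M(t)\rangle=\langle f,Z(t)-Z(0)\rangle-t\,\langle Af,W(t)\rangle .
\]
By Lemma~\ref{Noise}, the left-hand side is at least $c\ell/\sqrt\delta$ in absolute value with probability at least $c_0$. On $\mathcal G$, the first term on the right is bounded by $C+\langle|f|,\widetilde Y(0)+\widetilde Y(t)\rangle$, whose mean is at most $C\ell$. The $L^1$ norm of the second term is at most $Ct\eps(t)/R^2\le C\delta^{-2}\eps(t)\ell$. Markov's inequality and Lemma~\ref{Trunc} yield
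\[
c_0\le2\eta+C\delta^2+C\sqrt\delta+C\delta^{-3/2}\eps(t).
\]
Letting $T\to\infty$ and then $\delta\to0$, we obtain $c_0\le2\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof for $d=2$]
Fix $K\ge1$ and let $J$ be a large integer. The constants below do not depend on $K$ or $J$. Put
\[
T=2^{10J},\qquad R=2^{2J}+1,\qquad n_k=2^k,\qquad t_k=KJn_k\qquad(J\le k\le2J).
\]
Then $\ell\le CJ$ and $\P(\mathcal G^c)\le2\eta+o(1)$ as $J\to\infty$. For large $J$ we also have $t_{2J}\le\gamma T$. Let
\[
\mathcal D_k=\{0,t_J,2t_J,\ldots,t_k-t_J\},
\]
so that $\mathcal D_{k+1}$ is the disjoint union of $\mathcal D_k$ and $t_k+\mathcal D_k$.

For $J\le k<2J$, the function $f_k=(I-P)P^{2n_k}\mathbf 1_0$ is supported by $\{|i|\le R\}$, and its $\ell^1$ norm is $2$. For a space-time field $F$, define
\[
\mathcal L_k(F)=\frac1{|\mathcal D_k|}\sum_{s\in\mathcal D_k}\big\langle f_k,F(s+t_k)-F(s)\big\rangle .
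\]
Relation~\eqref{Dec} gives
\begin{equation}\label{Lk}
\mathcal L_k(M)=\mathcal L_k(Z)-\mathcal L_k(AV).
\end{equation}
We show that the left-hand side is large at every scale $k$, and that the two other terms are smaller on average over $k$.

\step{1}{The noise}
Let $p_n=P^n(0,0)$. By parity, $\|f_k\|^2=p_{4n_k}+p_{4n_k+2}$ and $\|Pf_k\|^2=p_{4n_k+2}+p_{4n_k+4}$. By (A6), for large $J$ we have $\|f_k\|^2\ge c/n_k$ and $\|Pf_k\|\ge\|f_k\|/2$.

The variable $\mathcal L_k(M)$ is the variable $\Xi$ of Lemma~\ref{Noise} for $t=t_k$, when $\psi$ is the average of the indicator functions of the intervals $(s,s+t_k]$, $s\in\mathcal D_k$. Hence there is $c_3>0$ such that
\begin{equation}\label{s1}
\P\big(|\mathcal L_k(M)|\ge4x\big)\ge c_0,\qquad\text{where }x=c_3\sqrt{KJ}.
\end{equation}

\step{2}{The firing rates}
An increment over a time interval of length $t_k$ is a sum of $t_k/t_J$ increments over intervals of length $t_J$. Stationarity, Minkowski's inequality and~\eqref{AVW} give
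\[
\E\big(\mathcal L_k(AV)^2\big)\le t_k^2\,\E\big(\langle Af_k,W(t_J)\rangle^2\big)=K^2J^2\int n_k^2\,(1-\widehat P^2)^2\,\widehat P^{4n_k}\diff\nu .
\]
Here $\nu$ is the spectral measure of the field $W(t_J)$. It does not depend on $k$, and its total mass is $\eps(t_J)^2$. With $z=1-\widehat P^2$, the integrand is at most $(2^kz)^2\exp(-2^{k+1}z)$. The sum of these quantities over $k$ is bounded uniformly in $z\ge0$. By Chebyshev's inequality,
\begin{equation}\label{s2}
\frac1J\sum_{k=J}^{2J-1}\P\big(|\mathcal L_k(AV)|\ge x\big)\le CK\eps(t_J)^2 .
\end{equation}

\step{3}{The inhibitions}
Only a first moment of $\widetilde Y$ is available, so we use concavity in place of a spectral decomposition. For $J\le k\le2J$, let
\[
w_k(i,s)=\frac1{|\mathcal D_k|}\sum_{s'\in\mathcal D_k}\big(P^{2n_k}\widetilde Y(s+s')\big)_i .
\]
These fields are non-negative and stationary in $(i,s)$. By Lemma~\ref{Trunc}, their common mean is at most $C_1J$ for some constant $C_1$. They satisfy
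\[
w_{k+1}(\cdot,0)=P^{2n_k}\Big(\frac{w_k(\cdot,0)+w_k(\cdot,t_k)}2\Big).
\]
Put $\Delta_k(i)=w_k(i,t_k)-w_k(i,0)$ and $w_k^*=w_k(0,0)\vee w_k(0,t_k)$. For $y,y'\ge0$, Taylor's formula gives
\[
\sqrt{\frac{y+y'}2}\ge\frac{\sqrt y+\sqrt{y'}}2+\frac{(y-y')^2}{32\,(y\vee y')^{3/2}},
\]
with the convention $0/0=0$. Together with Jensen's inequality for the kernel $P^{2n_k}$ and stationarity, this yields
\[
\E\sqrt{w_{k+1}(0,0)}\ge\E\sqrt{w_k(0,0)}+\frac1{32}\,\E\Big(\frac{\Delta_k(0)^2}{(w_k^*)^{3/2}}\Big).
\]
Summing over $k$, we get
\[
\sum_{k=J}^{2J-1}\E\Big(\frac{\Delta_k(0)^2}{(w_k^*)^{3/2}}\Big)\le32\sqrt{C_1J}.
\]
Since $\P(w_k^*>C_1J/\eta)\le2\eta$, it follows that
\[
\frac1J\sum_{k=J}^{2J-1}\P\big(|\Delta_k(0)|\ge x\big)\le2\eta+\frac{(C_1J/\eta)^{3/2}\cdot32\sqrt{C_1J}}{Jx^2}=2\eta+\frac CK .
\]
The same bound holds at the four neighbors of the origin. On $\mathcal G$, the variable $\mathcal L_k(Z)$ differs from $\Delta_k(0)-(P\Delta_k)(0)$ by at most a constant, and this constant is less than $x$ for large $J$. Therefore
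\begin{equation}\label{s3}
\frac1J\sum_{k=J}^{2J-1}\P\big(|\mathcal L_k(Z)|\ge3x\big)\le\P(\mathcal G^c)+10\eta+\frac CK .
\end{equation}

Relations~\eqref{Lk}--\eqref{s3} give
\[
c_0\le12\eta+\frac CK+CK\eps(t_J)^2+o(1).
\]
Letting $J\to\infty$ and then $K\to\infty$, we obtain $c_0\le12\eta$. This contradicts the choice of $\eta$.
\end{proof}

Theorems~\ref{ThExist}, \ref{ThSuper} and~\ref{ThCrit} together give the criterion.

\begin{corollary}\label{Main}
The hourglass network on $\Z^d$ has a homogeneous stationary regime if and only if $\rho<1$, or $\rho=1$ and $d\ge3$.
\end{corollary}

\section{The Case of Exponential Resets}\label{SecExp}

We now assume that $\xi$ is exponential, so that $q\equiv m\equiv1$, and we take $\bar q=1$. The ages $a_i$ play no role and we drop them from the state. The preceding results hold for the Markov process $Y$, with the same proofs.

Let $Y$ and $Y'$ be two networks driven by the same Poisson processes. Put $\Delta_i=Y_i-Y_i'$ and $\chi_i=\omega_i-\omega_i'$. If $\chi_i\ne0$, then $\chi_i$ and $\Delta_i$ have opposite signs. Between jumps, $|\Delta_i|$ decreases at speed $|\chi_i|$. At a point of $\mathcal P_{i-e}$ with mark $\theta$, the jump of $\Delta_i$ is $\theta_e\chi_{i-e}$. Consequently
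\begin{equation}\label{L1}
\E\big(|\Delta_i(t)|-|\Delta_i(0)|\big)=\int_0^t\big(-\pi_i(s)+\rho(P\pi(s))_i-\alpha_i(s)\big)\diff s,
\end{equation}
where, with $\theta$ independent of the state,
\[
\pi_i=\E|\chi_i|,\qquad\alpha_i=2\sum_e\E\big((\theta_e\wedge|\Delta_i|)\,\ind{\chi_{i-e}\Delta_i<0}\big).
\]
The same description shows that the set $\{\sigma_i\Delta_i\ge0\text{ for all }i\}$ is preserved by the dynamics, and so is the set defined by the reverse inequalities. The next proof follows the scheme of Liggett's coupling of the exclusion process~\cite{Liggett}.

\begin{proposition}\label{Uniq}
Suppose that $\rho<1$, or that $\rho=1$ and $d\le2$. Two ergodic stationary regimes with the same firing rates are equal.
\end{proposition}
\begin{proof}
The proof of Proposition~\ref{Constr} applies to the pair $(Y,Y')$. By (A1) and (A2), the pair has an ergodic invariant distribution whose marginals are the two given regimes. Under it, Relation~\eqref{L1} and (A5) give
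\[
\pi+\alpha=\rho P\pi .
\]
It is enough to prove that $\pi=0$. Indeed, if $\Delta_i\ne0$ and the neighbors of $i$ have no Poisson point for a long enough time, then $\chi_i\ne0$ during a time interval of positive length. Thus $\pi_i=0$ implies $\Delta_i=0$ almost surely.

If $\rho<1$, then $\sup\pi\le\rho\sup\pi$, so $\pi=0$. If $\rho=1$ and $d\le2$, then $\pi$ is bounded and subharmonic, hence constant by (A6), and $\alpha=0$. Call a pair of sites $i,k$ \emph{opposed} if $\sigma_i\Delta_i\cdot\sigma_k\Delta_k<0$. We prove by induction on $n=|i-k|$ that this event has probability $0$.

Suppose that it has positive probability. Exchanging $i$ and $k$ if necessary, we may assume that on a part of it of positive probability the smallest of $Y_i,Y_i',Y_k,Y_k'$ is at the site $i$. If no Poisson point occurs near $i$ and $k$ for long enough, there is then a time interval of positive length during which $\chi_i\ne0$ and the pair remains opposed. By stationarity, the event
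\[
\mathcal E=\{\chi_i\ne0\text{ and the pair }i,k\text{ is opposed}\}
\]
has positive probability.

If $n=1$, then $\Delta_i$ and $\Delta_k$ have the same sign on $\mathcal E$. Thus $\chi_i\Delta_k<0$ on $\mathcal E$, which contradicts $\alpha_k=0$.

If $n\ge2$, let $j$ be a neighbor of $i$ with $|j-k|=n-1$. By the case $n=1$, the pair $i,j$ is almost surely not opposed. On $\mathcal E$, a point of $\mathcal P_i$ with $\theta_{j-i}>0$ gives $\sigma_j\Delta_j$ the strict sign of $\sigma_i\Delta_i$, and it leaves $\Delta_k$ unchanged. The pair $j,k$ is then opposed during a time interval of positive length. By stationarity this contradicts the induction hypothesis.

The pair $(Y,Y')$ therefore belongs almost surely to one of the two preserved sets. By ergodicity, one of these sets has probability $1$. On it $\chi_i$ does not change sign, so that $\pi_i=|\P(Y_i=0)-\P(Y_i'=0)|=0$.
\end{proof}

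\begin{theorem}\label{ThExp}
For exponential resets, a stationary regime exists if and only if Condition~\eqref{Crit} holds.

If $\rho<1$, it is unique. Moreover, if $Y(0)$ is deterministic and grows at most polynomially, the network can be coupled with the stationary network $Y'$ so that, almost surely, for each $i$, $Y_i(t)=Y_i'(t)$ for all large $t$.
\end{theorem}
\begin{proof}
Let $\rho=1$ and $d\le2$, and suppose that there is a stationary regime. Then there is an ergodic one, $\mu$. By Lemma~\ref{Rates}, its rates depend only on the parity of the site. Proposition~\ref{Uniq} shows that $\mu$ is equal to all its even translates. The average of $\mu$ and an odd translate is thus homogeneous, which contradicts Theorem~\ref{ThCrit}. With Theorems~\ref{ThExist} and~\ref{ThSuper}, this proves the criterion.

Let $\rho<1$. All ergodic regimes have rate $r$, so uniqueness follows from Proposition~\ref{Uniq} and (A2). By Theorem~\ref{ThExist}, $Y_i'$ is integrable.

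By~\eqref{L1}, the bounded function $\Pi=\int_0^t\pi(s)\diff s$ satisfies $\Pi\le\E|\Delta(0)|+\rho P\Pi$. Iterating and letting $t\to\infty$, we get
\[
\E\int_0^\infty|\chi_i(s)|\diff s\le\sum_jG(j-i)\,\E|\Delta_j(0)|<\infty .
\]
Hence, at each site $j$, only finitely many Poisson points occur while $\chi_j\ne0$, and $\Delta_i$ has finitely many jumps. The process $Y_i'$ spends an infinite time at $0$, while $\chi_i\ne0$ only for a finite total time. Thus $Y_i=Y_i'=0$ at some instant after the last jump of $\Delta_i$. From then on $\Delta_i=0$.
\end{proof}

\appendix

\section{Standard results used in the proofs}\label{AppGen}

\begin{enumerate}
\item[(A1)] \emph{Krylov--Bogolyubov theorem.} If a Markov semigroup on a Polish space preserves bounded continuous functions, then every weak limit point, as $t\to\infty$, of the averages over $[0,t]$ of the distributions of the process is invariant.

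\item[(A2)] \emph{Ergodic decomposition.} Every invariant distribution is a mixture of extremal ones. Under an extremal one, the stationary process is ergodic. If an invariant distribution of a Markovian coupling has extremal marginals, then almost all its ergodic components have the same marginals.

\item[(A3)] \emph{Burkholder--Rosenthal inequality.} If a martingale $M$ starting from $0$ has predictable quadratic variation $\langle M\rangle$, then
\[
\E(M(t)^4)\le C\,\E\big(\langle M\rangle(t)^2\big)+C\,\E\sum_{s\le t}|M(s)-M(s-)|^4 .
\]

\item[(A4)] \emph{Paley--Zygmund inequality.} If $0<\E(\Xi^4)<\infty$, then
\[
\P\big(\Xi^2\ge\E(\Xi^2)/2\big)\ge\frac{\E(\Xi^2)^2}{4\,\E(\Xi^4)} .
\]

\item[(A5)] If two finite non-negative random variables have the same distribution and an integrable difference, then this difference has mean $0$. To see it, truncate both at a level $K$ and use dominated convergence.

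\item[(A6)] \emph{Simple random walk.} A bounded function on $\Z^d$ with $Pf=f$ is constant. For $d\le2$, a bounded function with $Pf\ge f$ is constant. For $d=2$, $P^{2n}(0,0)\sim1/(\pi n)$.
\end{enumerate}

\section{Hourglass networks: a short review}\label{AppRev}

The analysis of a finite network usually proceeds by induction on the set of active neurons. The firing rates of an ergodic subnetwork solve a linear system, and they determine the mean drift of the remaining neurons. If all these drifts are positive, the remaining neurons form a trap. See~\cite{KMR} and Section~2 of~\cite{CT}. Malyshev and Turova~\cite{MT} study the collection of traps in the thermodynamic limit. Prasolov~\cite{Prasolov} uses fluid limits for fully connected finite networks in which the linear decrease is replaced by a L\'evy process.

In the infinite model of Goncalves~\cite{Goncalves}, the spiking rate of a neuron is bounded below by a positive constant, whatever its inhibition. The perfect simulation algorithm requires this lower bound to be sufficiently close to the upper bound. In the hourglass network the intensity vanishes during inhibition, so that method does not apply.

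\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\hline
Network & Result & References\\
\hline
Finite lattices & Threshold $\rho=1$ on even tori & \cite{Cottrell,CT}\\
Complete graphs, finite lines & Stability conditions & \cite{FRST,Prasolov}\\
Finite, symmetric means & Description of the traps & \cite{KMR}\\
Infinite, related models & Ergodicity for weak interactions & \cite{Turova,Goncalves}\\
$\Z^d$, every load & Criterion~\eqref{Crit} & Corollary~\ref{Main}, Theorem~\ref{ThExp}\\
\hline
\end{tabular}
\medskip
\caption{Stability of inhibitory networks.}
\end{table}

\end{document}
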